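\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}
\newcommand{\tn}[1]{{\lvert\kern-0.25ex\lvert\kern-0.25ex\lvert #1\rvert\kern-0.25ex\rvert\kern-0.25ex\rvert}}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Which group algebras have open multiplication?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that convolution in the complex algebra $\ell_1(G)$ is an open map if and only if the group $G$ is finite and Abelian. The new case is that of infinite Abelian torsion groups. It is settled by showing that multiplication in $C(\Delta)\ptp C(\Delta)$, where $\Delta$ is the Cantor set, is not open, which also answers two questions of Draga and Kania. We then prove that, for a locally compact Abelian group $G$, convolution in $L_1(G)$ is open precisely when $G$ is compact and totally disconnected. By contrast, there is a non-compact, non-Abelian group $G$ for which convolution in $L_1(G)$ is uniformly open.
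\end{abstract}
\maketitle

\section{Introduction}

A bounded bilinear surjection between Banach spaces may fail to be open, and for convolution the matter has proved hard to decide. Draga and Kania \cite{dk} showed that a unital Banach algebra with open multiplication has dense invertible group. This excludes $\ell_1(\Z^2)$ but not $\ell_1(\Z)$. Passing to ultraproducts, they proved that the algebras $\ell_1(\Z/n\Z)$ do not have equi-uniformly open multiplications, and that multiplication in $\ell_1(\Z)$ and in $\ell_1(\mathbb Q)$ is not \emph{uniformly} open \cite[Theorem 4.12 and Corollary 4.13]{dk}. Kania and Ma\'slany \cite{km} extended the last statement to all Abelian groups of unbounded exponent, and asked whether $\ell_1(G)$ has open multiplication for any infinite group $G$ (see \cite[Question 1.1]{flores}). Recently, Flores \cite{flores} proved that it does not if $G$ is non-Abelian or has an element of infinite order. This left the infinite Abelian torsion groups; for those of bounded exponent even uniform openness had not been ruled out. The dual of a torsion group is zero-dimensional, so the arguments based on dimension and winding numbers do not apply to it directly.\smallskip

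Our first purpose is to settle the question. We prove that \emph{the complex algebra $\ell_1(G)$ has open multiplication if and only if $G$ is finite and Abelian}; over the reals one has to add the groups $Q_8\times(\Z/2\Z)^k$ (Theorem~\ref{discrete}). We deduce a description of all equi-uniformly open families of algebras $\ell_1(G)$ (Corollary~\ref{equi}) and of all measure algebras $M(G)$ with open multiplication (Corollary~\ref{measure}). These results rest on Theorem~\ref{tensor}, which says that \emph{multiplication in $C(\Delta)\ptp C(\Delta)$ is not open}, $\Delta$ being the Cantor set. That theorem answers two questions from \cite[Section 5]{dk} in the negative: projective tensor products preserve neither open nor uniformly open multiplication, and a commutative unital Banach algebra may fail to have open multiplication even if its maximal ideal space is zero-dimensional and its idempotents are linearly dense.\smallskip

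Our second purpose is to treat non-discrete groups. For a locally compact group $G$ that is Abelian, compact or, more generally, maximally almost periodic, we prove that \emph{$L_1(G)$ has open multiplication if and only if $G$ is Abelian, compact and totally disconnected} (Theorem~\ref{map}). The hardest case is the circle (Theorem~\ref{circle}), which needs a separate argument. We do not obtain a classification for all locally compact groups, but we show that the same statement would be false for them: there is a non-compact, non-Abelian group whose convolution is uniformly open (Theorem~\ref{exotic}).\smallskip

Theorems~\ref{tensor} and~\ref{circle} have a common mechanism. If $uv=g^2$, where $u,v$ have bounded norms and $g$ is an average of many independent terms, then at suitable points $\max\{|u|,|v|\}$ is either very small or bounded away from zero. For a series $f=\sum\eta_kg_k$ of such averages the forbidden intervals overlap, so that factors close to $f$ must be small at every scale. A small perturbation of $f^2$ that is linear in one of the $g_k$ makes this impossible. Series of independent blocks are familiar from Malliavin's theorem on spectral synthesis (see \cite[Section 7.6]{rudin}), and the passage from tensor algebras to groups is that of Varopoulos \cite{var}.

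\section{Preliminaries}

Scalars are complex unless we say otherwise. We write $[m]=\{1,\dots,m\}$, and $B(x,r)$ stands for an open ball. All products, including convolutions, are denoted by juxtaposition.

\subsection{Open multiplication}
Multiplication in a normed algebra is \emph{open at} $(x,y)$ if for each $\e>0$ there is $\delta>0$ with $B(xy,\delta)\subseteq B(x,\e)B(y,\e)$. It is \emph{open} if this holds at all pairs, and \emph{uniformly open} if $\delta$ can be chosen independently of the pair. A family of algebras has \emph{equi-uniformly open} multiplications if $\delta$ is also independent of the algebra. The following facts are \cite[Lemma 3.1, Corollary 3.3, Propositions 3.4, 4.5 and 4.6]{dk}.

\begin{lemma}\label{perm}\leavevmode
\begin{enumerate}
\item Open and uniformly open multiplication pass to images under bounded surjective homomorphisms of real or complex Banach algebras. For a quotient with the quotient norm, the same $\delta$ works.
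\item An ultraproduct of Banach algebras with equi-uniformly open multiplications has uniformly open multiplication.
\item A Banach algebra has uniformly open multiplication if a dense subalgebra does.
\item If $X$ is compact and zero-dimensional, then $C(X)$ has uniformly open multiplication. For finite $X$ one may take $\delta=\e^2/4$.
\end{enumerate}
\end{lemma}

A unital algebra is \emph{directly finite} if $ab=1$ implies $ba=1$. Matrix algebras are directly finite, and so is $\ell_1(G)$ for every group $G$, since it embeds in a finite von Neumann algebra \cite[p.~122]{kap}. The next observation is \cite[Lemma 2.4]{flores}.

\begin{lemma}[Flores]\label{reverse}
In a directly finite real or complex Banach algebra with open multiplication, $ab=0$ implies $ba=0$.
\end{lemma}
\begin{proof}
There are $a_j\to a$ and $b_j\to b$ such that $a_jb_j$ is a non-zero scalar. Then $b_ja_j=a_jb_j\to0$.
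\end{proof}

In particular, multiplication in $M_n(\mathbb C)$ is not open for $n\ge2$ (\emph{cf.}~\cite{behrends}).

\subsection{Group algebras}
The point mass at $s\in G$ is denoted by $e_s$. We use three standard quotient maps. If $N$ is a closed normal subgroup of a locally compact group $G$, then $L_1(G/N)$ is isometrically a quotient of $L_1(G)$. Taking the discrete part of a measure is a contractive $*$-homomorphism of $M(G)$ onto $\ell_1(G)$. Finally, a Banach-algebra ultraproduct of algebras $\ell_1(G_n)$ maps homomorphically onto $\ell_1(G)$, where $G$ is the corresponding ultraproduct of the groups $G_n$ \cite[Section 2.3.2]{dk}.

\subsection{Tensor algebras}
For compact spaces $X,Y$ let $V(X,Y)=C(X)\ptp C(Y)$ be the projective tensor product, regarded as an algebra of functions on $X\times Y$, and let $V(X)=V(X,X)$. Composition with a pair of continuous maps $X'\to X$ and $Y'\to Y$ is a contraction from $V(X,Y)$ to $V(X',Y')$. Thus, neither restricting to a rectangle nor fixing some coordinates of a product space increases the norm.

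The following lemma is due to Varopoulos \cite{var}. We recall its proof in order to cover real scalars.

\begin{lemma}[Varopoulos]\label{varopoulos}
Let $G$ be a non-compact, locally compact Abelian group. There is a bounded homomorphism of $L_1(G)$ onto $V(\Delta)$. The real algebra $L_1(G)$ admits a bounded homomorphism onto the real or the complex algebra $V(\Delta)$.
\end{lemma}
\begin{proof}
Being non-discrete, $\widehat G$ contains a Cantor set $K$ that is either a Kronecker set or a set of type $K_q$ in a subgroup of exponent $q$ \cite[Theorems 2.5.5 and 5.2.2]{rudin}. Hence, for some $q\ge2$, every continuous function from $K$ to the $q$th roots of unity is a uniform limit of functions $s|_K$ ($s\in G$), and if $q=2$, then all the functions $s|_K$ are real.

Split $K$ into two Cantor sets $K',K''$. The map $s\mapsto s|_{K'}\otimes s|_{K''}$ is continuous and multiplicative, so it integrates to a contractive homomorphism $L_1(G)\to V(K',K'')$. The closure $C$ of the image of the real unit ball is convex and contains $\varphi\otimes\psi$ whenever $\varphi,\psi$ are continuous functions into the $q$th roots of unity. If $q\ge3$, the convex hull of these roots contains the disc of radius $1/2$. Since locally constant functions are dense, $C$ contains the ball of radius $1/4$ of $V(K',K'')$. If $q=2$, then in the same way $C$ is the unit ball of the real tensor algebra. Surjectivity follows by successive approximation and, when $q=2$, the complex case follows by complexification.
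\end{proof}

\section{Gaps in the values of factors}

\subsection{Functions on a cube}
For a scalar function $\xi$ on the subsets of $[m]$, put
\[
\partial_S\xi=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\xi(T),\qquad \tn{\xi}=\sum_{S\subseteq[m]}|\partial_S\xi|.
\]
Then $\xi(S)=\sum_{T\subseteq S}\partial_T\xi$. In this subsection the scalars may be real or complex.

\begin{lemma}\label{cubegap}
Let $m\ge2$, $\eta>0$ and $\tn\xi,\tn\zeta\le1$. Put $r=\max\{|\xi(\varnothing)|,|\zeta(\varnothing)|\}$.
\begin{enumerate}
\item If $\xi(S)\zeta(S)=\eta|S|/m$ for all $S$, then $r\ge(\eta-1/m)/2$.
\item If $\xi(S)\zeta(S)=(\eta|S|/m)^2$ for all $S$, then $r<28/m$ or $r\ge\eta^2/8$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases we may suppose that $|\xi(\varnothing)|=r$ and $\zeta(\varnothing)=0$. For (i), choose $i$ with $|\partial_{\{i\}}\xi|+|\partial_{\{i\}}\zeta|\le2/m$. Then
\[
\eta/m\le\big(r+|\partial_{\{i\}}\xi|\big)|\partial_{\{i\}}\zeta|\le 2r/m+1/m^2 .
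\]

For (ii), suppose that $r\ge28/m$. The average of $\sum_{\varnothing\ne T\subseteq S}|\partial_T\xi|$ over the two-element sets $S$ is at most $2/m$, so this sum is at most $r/7$ for at least half of them. If $S=\{i,j\}$ is such a set, then $|\xi(\varnothing)/\xi(T)-1|\le1/6$ for all $T\subseteq S$, whence
\[
r|\partial_S\zeta|=\frac{\eta^2}{m^2}\,\bigg|4\frac{\xi(\varnothing)}{\xi(S)}-\frac{\xi(\varnothing)}{\xi(\{i\})}-\frac{\xi(\varnothing)}{\xi(\{j\})}\bigg|\ge\frac{\eta^2}{m^2}.
\]
Summing over these sets gives $r\ge\frac12\binom m2\eta^2/m^2\ge\eta^2/8$.
\end{proof}

We now locate such cubes in tensor algebras. The \emph{coincidence set} of a pair $(s,t)\in[n]^m\times[n]^m$ is $\{i\colon s_i=t_i\}$. The proof below combines Ramsey's theorem with two classical devices: the use of the Hilbert matrix against triangular truncation \cite{kp}, and Hoeffding's orthogonal decomposition \cite{hoeffding}.

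\begin{lemma}\label{cube}
For all $m,M\in\mathbb N$ there is $n\ge2$ with the following property. Whenever $a_1,\dots,a_M\in V([n]^m)$ have norm at most $1/2$, there are pairs $p_S\in[n]^m\times[n]^m$ $(S\subseteq[m])$ such that $p_S$ has coincidence set $S$ and
\[
\tn{S\mapsto a_l(p_S)}\le1\qquad(l=1,\dots,M).
\]
\end{lemma}
\begin{proof}
Let $L$ be a large integer. In this proof $o(1)$ denotes a quantity whose modulus is bounded by a function of $m$ and $L$ that tends to $0$ as $L\to\infty$. The \emph{type} of $(s,t)$ is the vector $(\operatorname{sgn}(s_i-t_i))_{i\le m}$.

Partition the scalars of modulus at most $1$ into finitely many cells of diameter at most $1/L$. Colour each set $\{b_1<c_1<\dots<b_m<c_m\}\subseteq[n]$ by recording the cell of $a_l(s,t)$ for every $l$ and for each of the $3^m$ pairs with
\[
(s_i,t_i)\in\{(b_i,b_i),(b_i,c_i),(c_i,b_i)\}\qquad(i\le m).
\]
If $n$ is large in terms of $m,M,L$, Ramsey's theorem gives a homogeneous set of size $m(L+1)$. Cut it into $m$ consecutive blocks of equal size and delete the last element of each block. We obtain sets $H_1,\dots,H_m$ of size $L$ such that, with $H=\prod_iH_i$, each $a_l$ varies by at most $1/L$ on the pairs in $H\times H$ of any given type. Choose any $p_S\in H\times H$ with coincidence set $S$. Fix $a=a_l$ and identify each $H_i$ with $[L]$, preserving order.\smallskip

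We \emph{claim} that $a(p)=a(p_S)+o(1)$ for every $p\in H\times H$ with coincidence set $S$. Fixing all coordinates of a pair other than the $i$th ones, we get from $a$ an element $b$ of the unit ball of $V([L])$. It is within $1/L$ of $\alpha=b(2,1)$ when $s>t$, and within $1/L$ of $\beta=b(1,2)$ when $s<t$. Hilbert's inequality, applied to elementary tensors, yields
\[
\pi L\ge\Big|\sum_{s\ne t}\frac{b(s,t)}{s-t}\Big|\ge\Big(|\alpha-\beta|-\frac2L\Big)\sum_{s>t}\frac1{s-t}.
\]
The last sum is at least $L(\log L-1)$, so $\alpha-\beta=o(1)$. The claim follows by changing the non-zero signs of a type one at a time.\smallskip

Let $\xi_a(T)$ be the mean of $a$ over the pairs in $H\times H$ whose coincidence set contains $T$. For all but a proportion at most $m/L$ of them this set equals $T$, so $\xi_a(T)=a(p_T)+o(1)$. It is therefore enough to prove that $\tn{\xi_a}\le\|a\|$, and we need only do so for $a=\varphi\otimes\psi$. Give $H$ the uniform probability measure and let $P_i$ be the operator on $L_2(H)$ that averages over the $i$th coordinate. Then $\xi_a(T)=\langle\prod_{i\notin T}P_i\varphi,\overline\psi\rangle$, so
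\[
\partial_S\xi_a=\langle R_S\varphi,\overline\psi\rangle,\quad\text{where}\quad R_S=\prod_{i\in S}(I-P_i)\prod_{i\notin S}P_i .
\]
The $R_S$ are mutually orthogonal projections. Hence $\tn{\xi_a}\le\|\varphi\|_2\|\psi\|_2\le\|\varphi\|_\infty\|\psi\|_\infty$.
\end{proof}

\subsection{Measures on the circle}
This subsection is needed only for Theorem~\ref{circle}. Let $\T=\mathbb R/\Z$ and $\widehat\mu(n)=\int \exp(2\pi\mathrm i n\alpha)\,d\mu(\alpha)$ for $\mu\in M(\T)$. Let $\Omega$ be the dual of the discrete group $\T$, with its Haar probability measure. For $w\in\ell_1(\T)$ the transform $\widehat w$ extends from $\Z$ to $\Omega$, and
\begin{equation}\label{coeff}
w(0)=\int_\Omega\widehat w,\qquad \|w\|_\infty:=\max_{\alpha\in\T}|w(\alpha)|\le\int_\Omega|\widehat w|.
\end{equation}
For $\chi\in\Omega$ put $w^\chi(\alpha)=\chi(\alpha)w(\alpha)$. The map $w\mapsto w^\chi$ is an isometric automorphism of $\ell_1(\T)$, which acts on transforms by translation.

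A subset of $\T$ is \emph{independent} if it is linearly independent over $\Z$. For a finite independent set $E\neq\varnothing$ we write
\[
g_E=\frac1{|E|}\sum_{\theta\in E}e_\theta,\qquad E^{(1)}=E,\qquad E^{(2)}=E+E,
\]
and for $d\in\{1,2\}$ we define a seminorm on $\ell_1(\T)$ by
\[
\|w\|_{E,d}=\sup_{\alpha\in\T}\sum_{\beta\in E^{(d)}}|w(\alpha+\beta)|.
\]
It satisfies $\|ww'\|_{E,d}\le\|w\|_{E,d}\|w'\|$. The first part of the next lemma uses the box argument of Erd\H{o}s \cite{erdos}; for convolutions of continuous measures and independent sets, compare \cite{sv}.

\begin{lemma}\label{box}
Let $E$ and $d$ be as above, and let $w_0,w_1,w_2$ lie in the unit ball of $\ell_1(\T)$.
\begin{enumerate}
\item If $\|w_i\|_\infty\le t$ for $i\le d$, then $\|w_0\cdots w_d\|_{E,d}\le(3t)^{1/8}$.
\item If $b,b_1,b_2\in\ell_1(\T)$ are supported in a common set with $K$ elements, then
\[
|b(0)|\le\|b_1\|_\infty+\|b_2\|_\infty+\|bg_E^d-b_1w_1-b_2w_2\|_{E,d}+4K\|b\|/|E|.
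\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), fix $\alpha$, regard each $|w_i|$ as a measure of mass at most $1$, and let $\rho$ be the product measure of the set of $(\alpha_0,\dots,\alpha_d)$ with sum in $\alpha+E^{(d)}$. By $d+1$ applications of the Cauchy--Schwarz inequality, $\rho^{2^{d+1}}$ is at most the product measure of the set of $(\alpha_i,\alpha_i')_{i\le d}$ such that
\[
\beta+\sum_{i\in I}\delta_i\in E^{(d)}\quad\text{for all }I\subseteq\{0,\dots,d\},
\]
where $\beta=\sum_i\alpha_i-\alpha$ and $\delta_i=\alpha_i'-\alpha_i$. Identify the group generated by $E$ with $\Z^E$. Then $E^{(d)}$ consists of the non-negative vectors with coordinate sum $d$, so the displayed condition implies that $\beta\ge\sum_i\delta_i^-$ coordinatewise. Each $\delta_i$ has coordinate sum $0$, so it has a negative coordinate unless it vanishes. As $\beta$ has coordinate sum $d$, some $\delta_i$ vanishes. Therefore $\rho^8\le\rho^{2^{d+1}}\le(d+1)t$.\smallskip

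For (ii), let $D$ be the group generated by the given $K$ elements. Its rank is at most $K$, so some $E_0\subseteq E$ with $|E_0|\ge|E|-K$ is independent modulo $D$. Put $g_0=|E|^{-1}\sum_{\theta\in E_0}e_\theta$ and $\Lambda(w)=\sum_{\beta\in E_0^{(d)}}w(\beta)$. The points of $E_0^{(d)}$ lie in distinct cosets of $D$, whence
\[
|\Lambda(b_iw_i)|\le\|b_i\|_\infty,\qquad\Lambda(bg_0^d)=b(0)\|g_0^d\|.
\]
Since $1-\|g_0^d\|=\|g_E^d-g_0^d\|\le2K/|E|$, we have $|\Lambda(bg_E^d)-b(0)|\le4K\|b\|/|E|$. Finally, $|\Lambda(w)|\le\|w\|_{E,d}$ for every $w$.
\end{proof}

Here is the counterpart of Lemma~\ref{cubegap}. For measures $u,v$ we write $a_{u,v}=|\widehat u|^2+|\widehat v|^2$.

\begin{lemma}\label{haargap}
Let $d\in\{1,2\}$ and $c,\kappa>0$. Let $F$ be a compact subset of $[0,c^2/2)$ if $d=1$, and of $(0,c^2)$ if $d=2$. There is $m\in\mathbb N$ such that, whenever $E$ is a finite independent set, $|E|\ge m$, and $u,v$ in the unit ball of $\ell_1(\T)$ satisfy $\|uv-cg_E^d\|_{E,d}\le1/m$, the set $\{\chi\in\Omega\colon a_{u,v}(\chi)\in F\}$ has measure less than $\kappa$.
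\end{lemma}
\begin{proof}
Otherwise, choose a counterexample $E,u,v$ for each $m$; we suppress the index $m$ and write $g=g_E$. Along a subsequence, the distributions of $(\widehat u,\widehat v)$ converge weakly to a probability measure $P$ on the closed bidisc. Since $F$ is closed,
\begin{equation}\label{positive}
P\{(z_1,z_2)\colon|z_1|^2+|z_2|^2\in F\}\ge\kappa .
\end{equation}
Fix a polynomial $\Psi$ in $z_1,z_2,\overline z_1,\overline z_2$, and define $\psi\in\ell_1(\T)$ by $\widehat\psi=\Psi(\widehat u,\widehat v)$. Its norm is bounded independently of $m$.

For $t>0$ split each $w\in\ell_1(\T)$ as $w^\sharp+w^\flat$, where $w^\sharp$ retains the coefficients of modulus greater than $t$. The support of $w^\sharp$ has at most $\|w\|/t$ points, and $\int_\Omega|\widehat{w^\flat}|^2\le t\|w\|$. All limits below are taken first as $m\to\infty$ (upper limits, along the subsequence) and then as $t\to0$. In particular, in a product of elements of bounded norm, the superscripts $\sharp$ may be dropped at the cost of an error whose transform tends to $0$ in $L_2(\Omega)$. Write $w\equiv w'$ if $\|w-w'\|_{E,d}\to0$. This relation survives multiplication by elements of bounded norm.\smallskip

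Let $d=1$. By Lemma~\ref{box}(i) we have $u^\flat v^\flat\equiv0$, so
\[
c\psi^\sharp g\equiv\psi^\sharp uv\equiv(\psi^\sharp u^\sharp)v+(\psi^\sharp v^\sharp)u^\flat .
\]
Lemma~\ref{box}(ii), in which $K$ depends only on $t$ and $\Psi$, and \eqref{coeff} give in the limit
\begin{equation}\label{first}
c\,\Big|\int\Psi\,dP\Big|\le\int(|z_1|+|z_2|)|\Psi|\,dP .
\end{equation}

Let $d=2$ and put $y=u\psi$. Then $yv\equiv cg^2\psi$. By Lemma~\ref{box}(i), $(y^\flat)^3\equiv0$, and $g^2w^\flat\equiv0$ whenever $w$ has bounded norm. Expanding $(y-y^\flat)^3$, we obtain
\[
(y^\sharp)^3v\equiv y^3v\equiv c\psi y^2g^2\equiv c(\psi y^2)^\sharp g^2 .
\]
This time Lemma~\ref{box}(ii) and \eqref{coeff} give
\begin{equation}\label{second}
c\,\Big|\int z_1^2\Psi^3\,dP\Big|\le\int|z_1\Psi|^3\,dP .
\end{equation}

By density in $L_3(P)$, both inequalities extend to bounded Borel functions $\Psi$. In \eqref{first} take the indicator of $\{|z_1|+|z_2|<c\}$. It follows that this set is null, so $|z_1|^2+|z_2|^2\ge c^2/2$ almost everywhere. In \eqref{second} let $\Psi$ be a Borel cube root of $\overline z_1^{\,2}$ on $W=\{0<|z_1|<c\}$ and zero elsewhere. Then $c\int_W|z_1|^4dP\le\int_W|z_1|^5dP$, so $P(W)=0$. The same holds for $z_2$, whence $|z_1|^2+|z_2|^2\notin(0,c^2)$ almost everywhere. In either case \eqref{positive} is contradicted.
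\end{proof}

Next we pass from $\Omega$ to intervals of integers. The \emph{length} of such an interval is its cardinality. Let $\mathcal H\subseteq\ell_1(\T)$ and $R\in\mathbb N$. A measure $\mu$ is \emph{$R$-close to $\mathcal H$ at} $n\in\Z$ if there is $h\in\mathcal H$ with $|\widehat\mu(n+j)-\widehat h(j)|\le1/R$ for $|j|\le R$.

\begin{lemma}\label{window}
Let $\mathcal H\subseteq\ell_1(\T)$ and $F\subseteq\mathbb R$ be compact and let $\kappa>0$. Suppose that $\{\chi\in\Omega\colon a_{u,v}(\chi)\in F\}$ has measure less than $\kappa/2$ for all $u,v$ in the unit ball of $\ell_1(\T)$ with $uv\in\mathcal H$. Then the following holds for all large $R$. If $u,v$ lie in the unit ball of $M(\T)$, and $uv$ is $R$-close to $\mathcal H$ at each point of a finite interval $I$ of length at least $R$, then $a_{u,v}(n)\in F$ for at most $\kappa|I|$ points $n\in I$.
\end{lemma}
\begin{proof}
The space of pairs in the unit ball of $M(\T)$ is compact for pointwise convergence of transforms. Let $\mathcal X_R$ be the closed set of pairs whose product is $R$-close to $\mathcal H$ at $0$. Let $\mathcal O_R$ be the open set of pairs such that, for some $1\le l\le R$, we have $a_{u,v}(n)\in F$ for fewer than $\kappa l/2$ points $n\in[0,l)$.

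Suppose that $(u,v)\in\bigcap_R\mathcal X_R$. Then $uv\in\mathcal H$, so the discrete parts $u_0,v_0$ of $u,v$ satisfy $u_0v_0=uv\in\mathcal H$. For every measure $\mu$, the means of $\widehat\mu$ over $[0,l)$ tend to $\mu(\{0\})$. Applying this to polynomials in $u,v,u^*,v^*$, we see that the distribution of $(\widehat u,\widehat v)$ on $[0,l)$ tends weakly to that of $(\widehat u_0,\widehat v_0)$ on $\Omega$. Hence $(u,v)\in\bigcup_R\mathcal O_R$. The decreasing compact sets $\mathcal X_R\setminus\mathcal O_R$ thus have empty intersection, and $\mathcal X_{R_0}\subseteq\mathcal O_{R_0}$ for some $R_0$.

Let $R\ge\max\{R_0,2R_0/\kappa\}$. Using translates of $(\widehat u,\widehat v)$, we can cut successive intervals of length at most $R_0$ from the left of $I$, in each of which the proportion of points with $a_{u,v}\in F$ is less than $\kappa/2$, until fewer than $R_0\le\kappa|I|/2$ points remain.
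\end{proof}

The last lemma says that a transform which rarely takes values in a given interval cannot cross that interval on a substantial set. Discrete intermediate-value arguments of this kind were used by Green and Konyagin \cite{gk}.

\begin{lemma}\label{slide}
For all $\sigma'<\sigma$ and $\e>0$ there is $\kappa\in(0,\e)$ with the following property. Let $a=\widehat\mu$ be real-valued, where $\|\mu\|\le2$, let $L\ge1/\kappa$ be an integer, and let $Z$ be an interval of integers. Suppose that every subinterval of $Z$ of length $L$ contains at most $\kappa L$ points at which $\sigma'\le a\le\sigma$. Then the proportions of points with $a\le\sigma$ in any two such subintervals differ by at most $\e$.
\end{lemma}
\begin{proof}
Put $\gamma=(\sigma-\sigma')/5$. Partition $\T$ into $L$ equal arcs $J_1,\dots,J_L$, listed so that $|\mu|(J_i)$ is non-increasing, and put $J_i=\varnothing$ for $i>L$. Given $d<d'$, write $\mu=\mu_1+\mu_2+\mu_3$ by restricting $\mu$ to the arcs with $i\le d$, $d<i\le d'$ and $i>d'$, respectively.

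If $\alpha_i$ is the left endpoint of $J_i$, then for $n\in\Z$ and $0\le j<L$,
\[
\widehat\mu_1(n+j)=\sum_{i\le\min\{d,L\}}\exp(2\pi\mathrm i j\alpha_i)\,f_{i,n}(j/L),
\]
where the functions $f_{i,n}$ on $[0,1]$ are bounded by $2$ and are $4\pi$-Lipschitz. By the Arzel\`a--Ascoli theorem, there is a number $Q(d)$, depending only on $d$ and $\gamma$, such that $\Z$ splits into at most $Q(d)$ classes with
\[
|\widehat\mu_1(n+j)-\widehat\mu_1(n'+j)|\le\gamma\qquad(0\le j<L)
\]
for $n,n'$ in the same class.

Let $\Phi(\alpha)=\sum_j(1-|j|/(2L))_+\exp(2\pi\mathrm i j\alpha)$ be the Fej\'er kernel. We have $0\le\Phi(\alpha)\le\min\{2L,1/(L\alpha^2)\}$ for $|\alpha|\le1/2$, and $|\mu_3|(J_i)\le2/d'$ for every $i$. Consequently,
\[
\frac1L\sum_{j=0}^{L-1}|\widehat\mu_3(n+j)|^2\le\frac2L\iint\Phi(\alpha-\beta)\,d|\mu_3|(\alpha)\,d|\mu_3|(\beta)\le\frac C{d'}\qquad(n\in\Z),
\]
with an absolute constant $C$.

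Choose $1=d_0<d_1<\dots$ with $2CQ(d_l)/(\gamma^2d_{l+1})\le\e/2$, and then $\kappa\in(0,\e)$ with $3\kappa Q(d_l)\le\e/2$ for all $l\le2/\gamma$. These choices do not depend on $\mu$ or $L$. By the pigeonhole principle, $\|\mu_2\|\le\gamma$ for $(d,d')=(d_l,d_{l+1})$ and some $l\le2/\gamma$. Fix this pair.

For $[n,n+L)\subseteq Z$ let $D(n)$ be the proportion in question. Suppose that $n,n'$ lie in the same class. Apart from a proportion at most $\rho=2\kappa+2C/(\gamma^2d')$ of the indices $j\in[0,L)$, the numbers $a(n+j)$ and $a(n'+j)$ lie outside $[\sigma',\sigma]$ and differ by at most $5\gamma$, so they lie on the same side of this interval. Thus $|D(n)-D(n')|\le\rho$, and the range of $D$ is covered by $Q(d)$ real intervals of diameter $\rho$. As $|D(n+1)-D(n)|\le1/L\le\kappa$, this range has diameter at most $Q(d)(\rho+\kappa)\le\e$.
\end{proof}

\section{The results}

\subsection{The projective tensor square of $C(\Delta)$}

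\begin{theorem}\label{tensor}
Multiplication in the real or complex algebra $C(\Delta)\ptp C(\Delta)$ is not open.
\end{theorem}
\begin{proof}
For $k\ge1$ put $\eta_k=2^{-k-2}$ and $m_k=2^{10}\eta_k^{-2}$, so that $28/m_k\le\eta_{k+1}^2/8$. Define recursively $X_k=[n_k]^{m_k}$, where $n_k$ is given by Lemma~\ref{cube} for $m=m_k$ and $M=2\prod_{j<k}|X_j|^2$. The space $X=\prod_kX_k$ is homeomorphic to $\Delta$. We identify $X\times X$ with $\prod_kY_k$, where $Y_k=X_k\times X_k$.

For $p=(p^1,p^2,\dots)\in\prod_kY_k$, let $g_k(p)$ be the cardinality of the coincidence set of $p^k$ divided by $m_k$. The indicator of the diagonal of $[n]\times[n]$ is the average of $\omega\otimes\omega$ over all $\omega\colon[n]\to\{-1,1\}$. Hence $\|g_k\|\le1$ in $V(X)$. Put
\[
f=\sum_{k=1}^\infty\eta_kg_k,\qquad h_N=\Big(\sum_{k=1}^N\eta_kg_k\Big)^2+\eta_{N+1}g_{N+1}\qquad(N\in\mathbb N).
\]
Then $\|f\|\le1/4$ and $h_N\to f^2$. We \emph{claim} that no $h_N$ belongs to $B(f,2^{-9})B(f,2^{-9})$.\smallskip

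Assume that $h_N=uv$ with $u,v\in B(f,2^{-9})$; in particular $\|u\|,\|v\|\le1/2$. For $k>N+1$ fix $p^k\in Y_k$ with empty coincidence set. We choose $p^k$ for $k=N+1,N,\dots,1$, in this order. Given $p^j$ for all $j>k$, apply Lemma~\ref{cube} to the elements
\[
u(q,\,\cdot\,,p^{k+1},p^{k+2},\dots),\quad v(q,\,\cdot\,,p^{k+1},p^{k+2},\dots)\qquad(q\in Y_1\times\dots\times Y_{k-1})
\]
of $V(X_k)$. This gives pairs $p^k_S\in Y_k$ ($S\subseteq[m_k]$), and we set $p^k=p^k_\varnothing$.

All the functions $g_k$ vanish at $p=(p^1,p^2,\dots)$. So does $f$, and therefore
\[
r:=\max\{|u(p)|,|v(p)|\}<2^{-9}=\eta_1^2/8 .
\]
For $k\le N+1$, let $\xi_k(S)$ and $\zeta_k(S)$ be the values of $u$ and $v$ at the point obtained from $p$ by replacing $p^k$ with $p^k_S$. Since every $q$ was allowed at the $k$th step, $\tn{\xi_k},\tn{\zeta_k}\le1$. Moreover, $\xi_k(\varnothing)=u(p)$, $\zeta_k(\varnothing)=v(p)$ and
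\[
\xi_k(S)\zeta_k(S)=\begin{cases}(\eta_k|S|/m_k)^2,&k\le N,\\ \eta_k|S|/m_k,&k=N+1.\end{cases}
\]
For $k\le N$, Lemma~\ref{cubegap}(ii) shows that $r<\eta_k^2/8$ implies $r<28/m_k\le\eta_{k+1}^2/8$. Hence $r<\eta_{N+1}^2/8$. On the other hand, Lemma~\ref{cubegap}(i) with $k=N+1$ gives $r\ge\eta_{N+1}/4$, a contradiction.
\end{proof}

The algebra $C(\Delta)$ has uniformly open multiplication by Lemma~\ref{perm}(iv). Its projective tensor square has maximal ideal space $\Delta\times\Delta$ and is the closed linear span of the indicators of clopen rectangles. Theorem~\ref{tensor} thus answers Problem (3) of \cite[Section 5]{dk}, as well as the question on tensor products in Problem (2) for open and for uniformly open multiplication.

\subsection{Discrete groups and measure algebras}
Let $Q_8$ be the quaternion group. For complex scalars, the cases of the next theorem in which $G$ is non-Abelian or is not a torsion group are due to Flores \cite[Theorem 1.2]{flores}. The second paragraph of the proof adapts his argument for non-Abelian groups to both fields.

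\begin{theorem}\label{discrete}
Let $G$ be a group.
\begin{enumerate}
\item The complex algebra $\ell_1(G)$ has open multiplication if and only if $G$ is finite and Abelian.
\item The real algebra $\ell_1(G)$ has open multiplication if and only if $G$ is finite and Abelian or $G\cong Q_8\times(\Z/2\Z)^k$ for some integer $k\ge0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $\ell_1(G)$, over either field, has open multiplication. By Theorem~\ref{tensor} and Lemmata~\ref{varopoulos} and~\ref{perm}(i), every Abelian quotient of $G$ is finite.

Let $s,t\in G$ and $T=e_s+e_{s^{-1}}$, viewed also as a self-adjoint operator on $\ell_2(G)$. If $\varphi\colon\mathbb R\to\mathbb R$ is smooth, then $\theta\mapsto\varphi(2\cos\theta)$ has real, summable Fourier coefficients, so $\varphi(T)$ belongs to the real algebra $\ell_1(G)$. For two such functions with disjoint supports we have $\varphi(T)\psi(T)e_t=0$, and Lemma~\ref{reverse} gives $\psi(T)e_t\varphi(T)=0$. Thus the spectral measure $\mathsf E$ of $T$ satisfies $\mathsf E(I)e_t\mathsf E(J)=0$ for disjoint compact sets $I,J$ and, by regularity, for disjoint Borel sets. It follows that $e_t$ commutes with $T$, so $tst^{-1}\in\{s,s^{-1}\}$. Every subgroup of $G$ is therefore normal. By the Dedekind--Baer theorem \cite[5.3.7]{robinson}, either $G$ is Abelian or $G\cong Q_8\times H$ with $H$ Abelian. In both cases $G$ is finite.

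Let $G=Q_8\times H$. The complex algebra $\ell_1(G)$ has $M_2(\mathbb C)$ as a quotient, which is impossible. If $H$ has an element of order greater than $2$, then it has a non-real character, and the real algebra has the quotient $\mathbb H\otimes_{\mathbb R}\mathbb C\cong M_2(\mathbb C)$, where $\mathbb H$ denotes the quaternions. This proves necessity in (i) and (ii).

Conversely, in the listed cases $\ell_1(G)$ is isomorphic to a finite direct sum of copies of $\mathbb R$, $\mathbb C$ and $\mathbb H$. In each of these, multiplication is open at $(0,0)$ and at every pair with an invertible entry, that is, everywhere.
\end{proof}

\begin{corollary}\label{equi}
The algebras $\ell_1(G_\gamma)$ $(\gamma\in\Gamma)$ have equi-uniformly open multiplications if and only if all the groups $G_\gamma$ are Abelian and $\sup_\gamma|G_\gamma|<\infty$.
\end{corollary}
\begin{proof}
If the multiplications are equi-uniformly open, then each $G_\gamma$ is finite and Abelian. Were the orders unbounded, some ultraproduct $G$ of these groups would be infinite, and $\ell_1(G)$ would have open multiplication by Lemma~\ref{perm}(i) and (ii). Conversely, the condition leaves finitely many algebras up to isometric isomorphism, each isomorphic to $C(X)$ for a finite set $X$.
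\end{proof}

\begin{corollary}\label{measure}
Let $G$ be a locally compact group. Then $M(G)$ has open multiplication if and only if $G$ is finite and Abelian.
\end{corollary}
\begin{proof}
The algebra $\ell_1(G)$ is a quotient of $M(G)$, and equals it when $G$ is finite.
\end{proof}

\subsection{Openness of convolution in $L_1(G)$}
Lemma~\ref{varopoulos} says nothing about compact groups, so we begin with the circle.

\begin{theorem}\label{circle}
Convolution in $L_1(\T)$ is not open.
\end{theorem}
\begin{proof}
For $k\ge1$ put $\eta_k=2^{-k-3}$ and $\sigma_k=\eta_k^4/2$, and let $\e=\eta_1^2/4$. Note that $\sum_k\eta_k=1/8$ and $8\e^2=\sigma_1$. Let $\kappa_k<\eta_k$ be given by Lemma~\ref{slide} for the interval $[\sigma_{k+1},\sigma_k]$ and the error $\eta_k$. Choose integers $4/\e^2\le m_1\le m_2\le\dots$ such that $m_k$ satisfies the conclusion of Lemma~\ref{haargap}, with $\kappa=\kappa_k/2$, for both triples
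\[
(d,c,F)=\big(2,\eta_k^2,[\sigma_{k+1},\sigma_k]\big)\quad\text{and}\quad(d,c,F)=\big(1,\eta_{k+1},[0,\sigma_k]\big).
\]
Take disjoint subsets $E_k$ ($k\ge1$) of an infinite independent set with $|E_k|=m_{k+1}$, and put $g_k=g_{E_k}$. For $j\ne k$ the points of $E_j$ lie in distinct cosets of the group generated by $E_k$. Hence
\begin{equation}\label{cross}
\|g_j\|_{E_k,d}=1/m_{j+1}\qquad(j\ne k,\ d=1,2).
\end{equation}

Let $\mathcal H_k$ consist of the elements $h^\chi$, where $\chi\in\Omega$ and
\[
h=\Big(\sum_{j\ge\max\{1,k-1\}}s_j\eta_jg_j\Big)^2+\sum_{j>k}t_j\eta_jg_j,\qquad s_j,t_j\in[0,1],\quad s_k=1 .
\]
Let $\mathcal H_k'$ be the subset given by the further conditions $t_{k+1}=1$ and $s_j=0$ for $j>k$. Both sets are norm-compact. By \eqref{cross}, for $h$ as in the definitions of $\mathcal H_k$ and $\mathcal H'_k$ we have, respectively,
\[
\|h-\eta_k^2g_k^2\|_{E_k,2}\le1/m_k\quad\text{and}\quad\|h-\eta_{k+1}g_{k+1}\|_{E_{k+1},1}\le1/m_k .
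\]
By Lemma~\ref{haargap} and the invariance of Haar measure, Lemma~\ref{window} applies with $\kappa=\kappa_k$ to $\mathcal H_k$ and $[\sigma_{k+1},\sigma_k]$, and also to $\mathcal H_k'$ and $[0,\sigma_k]$. Let $R_k$ serve in both cases.

Choose integers $L_k\ge\max\{R_k,1/\kappa_k\}$ such that $L_k$ divides $L_{k+1}$. The means of $|\sum_k\eta_k\widehat g_k|^2$ over $[0,L)$ tend to $\sum_k\eta_k^2/m_{k+1}<\e^2/4$, so we may also require that
\begin{equation}\label{start}
\Big|\sum_k\eta_k\widehat g_k(n)\Big|\le\e\quad\text{for at least three quarters of the points }n\in[0,L_1).
\end{equation}
Put $N_{-1}=N_0=0$ and choose integers $N_k$ ($k\ge1$) with
\[
N_k\ge3N_{k-1}+L_{k+1},\qquad N_k\ge\max_{j\le k+2}R_j^2 .
\]
Let $Z_k=[3N_{k-2},N_k]$. Then $[0,L_1)\subseteq Z_1$, and $Z_k\cap Z_{k+1}$ contains an interval of length $L_{k+1}$.

Let $\varphi_k\in L_1(\T)$ be the de la Vall\'ee Poussin kernel whose transform equals $1$ for $|n|\le N_k$, vanishes for $|n|\ge2N_k$ and is affine in between. We have $\|\varphi_k\|\le3$. Define elements of $L_1(\T)$ by
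\[
f=\sum_{k=1}^\infty\eta_k\varphi_kg_k,\qquad h_K=\Big(\sum_{k=1}^K\eta_k\varphi_kg_k\Big)^2+\eta_{K+1}\varphi_{K+1}g_{K+1}\qquad(K\in\mathbb N).
\]
Then $\|f\|\le3/8$ and $h_K\to f^2$. We \emph{claim} that no $h_K$ belongs to $B(f,\e)B(f,\e)$.\smallskip

Assume that $h_K=uv$ with $u,v\in B(f,\e)$. Then $\|u\|,\|v\|\le1$, and $a=a_{u,v}$ is the transform of a measure of norm at most $2$. Let $k\le K$, $n\in Z_k$ and $|i|\le R_k$. For $j\le k-2$ we have $\widehat\varphi_j(n+i)=0$, while for $j\ge k-1$,
\[
|\widehat\varphi_j(n+i)-\widehat\varphi_j(n)|\le R_k/N_j\le1/R_k .
\]
Also, $\widehat\varphi_j(n)=1$ for $j\ge k$. Replace each $\varphi_j$ in the formula for $h_K$ by the scalar $\widehat\varphi_j(n)$ and take $\chi(\alpha)=\exp(2\pi\mathrm i n\alpha)$. Since $\sum_j\eta_j|\widehat g_j|\le1/8$, this shows that $h_K$ is $R_k$-close to $\mathcal H_k$ at $n$, and that it is $R_K$-close to $\mathcal H'_K$ at $n$ if $k=K$.

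Call a subinterval of $Z_k$ of length $L_k$ a \emph{$k$-window}, and let $D_k(I)$ be the proportion of points of an interval $I$ at which $a\le\sigma_k$. By the choice of $R_k$:
\begin{enumerate}
\item for $k\le K$, each $k$-window has at most $\kappa_kL_k$ points with $\sigma_{k+1}\le a\le\sigma_k$;
\item $D_K(I)\le\kappa_K$ for every $K$-window $I$.
\end{enumerate}
On $Z_1$ we have $\widehat f=\sum_k\eta_k\widehat g_k$, and $|\widehat f(n)|\le\e$ implies $a(n)\le8\e^2=\sigma_1$. So \eqref{start} gives a $1$-window with $D_1\ge3/4$.

Suppose that $k<K$ and that $D_k\ge\rho$ on some $k$-window. By (i) and Lemma~\ref{slide}, $D_k\ge\rho-\eta_k$ on every $k$-window. By (i) again, $D_{k+1}\ge\rho-2\eta_k$ on every $k$-window. A $(k+1)$-window contained in $Z_k$ is a disjoint union of $k$-windows, so $D_{k+1}\ge\rho-2\eta_k$ on some $(k+1)$-window. By induction, $D_K\ge3/4-2\sum_k\eta_k=1/2$ on some $K$-window, contrary to (ii).
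\end{proof}

A locally compact group is \emph{maximally almost periodic} if its continuous finite-dimensional unitary representations separate points. All Abelian and all compact groups have this property.

\begin{theorem}\label{map}
Let $G$ be a maximally almost periodic locally compact group. Convolution in $L_1(G)$ is open if and only if $G$ is Abelian, compact and totally disconnected. It is uniformly open if and only if $G$ is finite and Abelian.
\end{theorem}
\begin{proof}
If $G$ is not Abelian, it has an irreducible unitary representation of finite dimension $n\ge2$, so $L_1(G)$ maps onto $M_n(\mathbb C)$. If $G$ is Abelian and not compact, then $L_1(G)$ maps onto $V(\Delta)$. If $G$ is Abelian and compact but not totally disconnected, then it has a character of infinite order, so $L_1(G)$ maps onto $L_1(\T)$. By Lemmata~\ref{perm}(i) and~\ref{reverse} and Theorems~\ref{tensor} and~\ref{circle}, convolution is not open in any of these cases.\smallskip

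Now let $G$ be Abelian, compact and totally disconnected. Take $x,y\in L_1(G)$ and $\e>0$. The normalised indicators of open subgroups form an approximate identity of norm-one idempotents. Choose one of them, $p$, with $\|x-px\|,\|y-py\|<\e$. The algebra $pL_1(G)$ is isomorphic to $C(X)$ for a finite set $X$, so its multiplication is open. Consequently, for all $z$ sufficiently close to $xy$, we have $pz=x_1y_1$ with $x_1,y_1\in pL_1(G)$ and $\|x_1-px\|,\|y_1-py\|<\e$. As $xy-pxy=(x-px)(y-py)$, we may also suppose that $w=z-pz$ has norm less than $\e^2$.

By Cohen's factorisation theorem \cite{cohen}, $w$ is the product of an element of norm at most $1$ and an element arbitrarily close to $w$. After rescaling, $w=bc$ with $\|b\|,\|c\|<\e$. Then
\[
z=(x_1+b-pb)(y_1+c-pc)\in B(x,4\e)B(y,4\e),
\]
so convolution is open.

If it is uniformly open, then the algebras $\ell_1(G/N)$, where $N$ runs over the open subgroups of $G$, have equi-uniformly open multiplications. By Corollary~\ref{equi} the indices of these subgroups are bounded, so $G$ is finite. The converse is contained in the same corollary.
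\end{proof}

The hypothesis on $G$ cannot be omitted. Groups of the kind used below appear in \cite{agw,willis}.

\begin{theorem}\label{exotic}
There is a non-compact, non-Abelian, locally compact group $G$ such that convolution in $L_1(G)$ is uniformly open.
\end{theorem}
\begin{proof}
Partition $\mathbb N$ into sets $B_j$ with $|B_j|=j$ ($j\in\mathbb N$), and let $G$ be the group of permutations of $\mathbb N$ that leave all but finitely many $B_j$ invariant. Put
\[
F_n=\operatorname{Sym}(B_1\cup\dots\cup B_n),\qquad K_n=\prod_{j>n}\operatorname{Sym}(B_j).
\]
Then $G$ is the strictly increasing union of the compact groups $F_n\times K_n$, each open in the next. Declaring them open makes $G$ locally compact and non-compact. Denote by $p_H\in M(G)$ the Haar probability measure of a compact subgroup $H$. The algebras $A_n=\ell_1(F_n)p_{K_n}$ increase, and their union $A$ consists of all locally constant functions of compact support. By Lemma~\ref{perm}(iii), it is enough to show that multiplication in $A$ is uniformly open.

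Let $x,y,w\in A_n$ with $\|w\|<\e^2/4$. Write $\tau(a)=\int_Ga$ and $p=p_{F_n}p_{K_n}$, so that $ap=pa=\tau(a)p$ for $a\in A_n$. By Lemma~\ref{perm}(iv), there are scalars $\alpha,\beta$ of modulus less than $\e$ with $(\tau(x)+\alpha)(\tau(y)+\beta)=\tau(x)\tau(y)+\tau(w)$. The elements $x_1=x+\alpha p$ and $y_1=y+\beta p$ of $A_n$ satisfy
\[
x_1y_1=xy+\tau(w)p=xy+wp_{F_n}.
\]
Choose a finitely supported permutation $s$ that maps $B_1\cup\dots\cup B_n$ into a single $B_j$ with $j>n$. Then $sF_ns^{-1}\subseteq K_n$, so the idempotent $q=1-p_{F_n}$ satisfies $p_{K_n}e_sq=0=qe_{s^{-1}}p_{K_n}$. Define elements of $A$ by
\[
b=\e^{-1}wqe_{s^{-1}},\qquad c=\e\,e_sqp_{K_n}.
\]
We have $\|b\|,\|c\|\le2\e$, $x_1c=0=by_1$ and $bc=wq$. Therefore
\[
xy+w=(x_1+b)(y_1+c)\in B(x,3\e)B(y,3\e).\qedhere
\]
\end{proof}

\section{Open problems}
\begin{itemize}
\item[(1)] For which locally compact groups $G$ is convolution in $L_1(G)$ open? In particular, can such a group be connected and non-trivial? We do not know the answer for $\mathrm{SL}_2(\mathbb R)$.
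\item[(2)] For a finite Abelian group $G$, let $\delta(G)$ be the largest $\delta$ such that $B(xy,\delta)\subseteq B(x,1)B(y,1)$ for all $x,y\in\ell_1(G)$. By Corollary~\ref{equi} and homogeneity, $\delta(G)\to0$ as $|G|\to\infty$. What is the rate of decay for $\Z/n\Z$ and for $(\Z/2\Z)^n$?
\item[(3)] For which compact spaces $X$ and $Y$ does $C(X)\ptp C(Y)$ have open multiplication?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{agw} E.~Akin, E.~Glasner and B.~Weiss, Generically there is but one self homeomorphism of the Cantor set, \emph{Trans. Amer. Math. Soc.} \textbf{360} (2008), 3613--3630.
\bibitem{behrends} E.~Behrends, Where is matrix multiplication locally open?, \emph{Linear Algebra Appl.} \textbf{517} (2017), 167--176.
\bibitem{cohen} P.J.~Cohen, Factorization in group algebras, \emph{Duke Math. J.} \textbf{26} (1959), 199--205.
\bibitem{dk} Sz.~Draga and T.~Kania, When is multiplication in a Banach algebra open?, \emph{Linear Algebra Appl.} \textbf{538} (2018), 149--165; \texttt{arXiv:1704.08608}.
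\bibitem{erdos} P.~Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} \textbf{2} (1964), 183--190.
\bibitem{flores} F.I.~Flores, The convolution product is generally not an open map, preprint (2026), \texttt{arXiv:2610.38722}.
\bibitem{gk} B.~Green and S.~Konyagin, On the Littlewood problem modulo a prime, \emph{Canad. J. Math.} \textbf{61} (2009), 141--164.
\bibitem{hoeffding} W.~Hoeffding, A class of statistics with asymptotically normal distribution, \emph{Ann. Math. Statist.} \textbf{19} (1948), 293--325.
\bibitem{km} T.~Kania and N.~Ma\'slany, Differential embeddings into algebras of topological stable rank 1, published online (2024); \texttt{arXiv:2301.02320}.
\bibitem{kap} I.~Kaplansky, \emph{Fields and rings}, 2nd ed., University of Chicago Press, Chicago 1972.
\bibitem{kp} S.~Kwapie\'n and A.~Pe{\l}czy\'nski, The main triangle projection in matrix spaces and its applications, \emph{Studia Math.} \textbf{34} (1970), 43--68.
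\bibitem{robinson} D.J.S.~Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer-Verlag, New York 1996.
\bibitem{rudin} W.~Rudin, \emph{Fourier analysis on groups}, Interscience, New York 1962.
\bibitem{sv} D.L.~Salinger and N.Th.~Varopoulos, Convolutions of measures and sets of analyticity, \emph{Math. Scand.} \textbf{25} (1969), 5--18.
\bibitem{var} N.Th.~Varopoulos, Tensor algebras and harmonic analysis, \emph{Acta Math.} \textbf{119} (1967), 51--112.
\bibitem{willis} G.A.~Willis, Compact open subgroups in simple totally disconnected groups, \emph{J. Algebra} \textbf{312} (2007), 405--417.
\end{thebibliography}
\end{document}
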